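# Lyndon Interpolation for Reflexive Modal Logics: A Classification

Claude

*Autonomous unpublished manuscript*

## Abstract

Labelled sequent calculi yield Lyndon interpolation for every modal logic defined by Horn conditions on frames. We determine how far beyond such conditions the property extends when frames are reflexive. Exactly eight normal extensions of T that do not contain S4 have Lyndon interpolation: T, KTB, and six logics of frames in which each point sees every final cluster it can reach. Hence only finitely many normal extensions of T have Lyndon interpolation, although infinitely many have Craig interpolation. Above KTB we also settle Craig interpolation: exactly four consistent logics have it, and Lyndon interpolation holds exactly for the Horn-definable logics. Neither Kripke completeness nor finite axiomatizability is assumed.

## 1. Introduction

A logic has the *Craig Interpolation Property* (CIP) if, for each of its theorems $A\to B$, it contains $A\to C$ and $C\to B$ for some $C$ whose atoms are shared by $A$ and $B$. It has the *Lyndon Interpolation Property* (LIP) if, moreover, $C$ can be chosen so that each atom occurring in it positively (negatively) occurs so in both $A$ and $B$.

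Kuznets [8] used labelled sequents to prove the LIP for all modal logics whose frames are described by Horn clauses, and for some geometric conditions under additional assumptions such as transitivity. He pointed to S4.3 as evidence that disjunctive conditions are out of reach. His criteria are only sufficient. They leave open which frame conditions, of whatever logical form, give interpolation.

Above S4, this question is governed by Maksimova's theorem that at most 37 normal extensions have the CIP [4, 10]. Her list was recently completed by Santschi and Vooijs [14]. Finiteness fails in general, since continuum many extensions of GL have the CIP [11]. We know of no earlier classification above T or above the Brouwerian logic KTB.

In this paper, we show that for the LIP, reflexivity alone is enough for finiteness. We use the following axioms.

| Name | Axiom |
|---|---|
| $\mathsf b$ | $p\to\Box\Diamond p$ |
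| $\mathsf 4$ | $\Diamond\Diamond p\to\Diamond p$ |
| $\mathsf{cap}_1$ | $\Box\Diamond\Diamond p\to\Diamond p$ |
| $\mathsf{cap}_2$ | $\Diamond\Diamond\Box\Diamond p\to\Diamond p$ |
| $\mathsf{conv}$ | $\Diamond\Box p\to\Box\Diamond p$ |
| $\mathsf{fin}_k$ | $\neg\bigwedge_{i=0}^{k}\Box\Diamond\big(p_i\wedge\bigwedge_{j\le k,\,j\ne i}\neg p_j\big)$ |

For $\mu\in\{1,\infty\}$ and $\kappa\in\{1,2,\infty\}$, let $\mathsf{TC}(\mu,\kappa)$ be T extended by $\mathsf{cap}_1$ and $\mathsf{cap}_2$, by $\mathsf{conv}$ if $\mu=1$, and by $\mathsf{fin}_\kappa$ if $\kappa$ is finite.

**Theorem 1.** *A normal extension of* T *that does not contain* $\mathsf 4$ *has the LIP iff it is* T, KTB, *or one of the six logics* $\mathsf{TC}(\mu,\kappa)$. *Consequently, at most 45 normal extensions of* T *have the LIP.*

**Theorem 2.** *The consistent normal extensions of* KTB *with the CIP are exactly* KTB, S5, *the logic of the two-element cluster, and* Triv. *All but the third have the LIP.*

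Interpolation allows two models to be run side by side while chosen pairs of states are forbidden. Doing this repeatedly turns small non-transitive frames into arbitrary trees. The main difficulty is that a non-transitive logic need not have a small non-transitive frame to begin with. Such a frame must first be produced from an arbitrary descriptive one.

Sect. 2 sets up the method. Sect. 3 treats symmetric frames, Sect. 4 treats non-symmetric logics without $\mathsf{cap}_1$, and Sect. 5 treats logics with $\mathsf{cap}_1$. Sect. 6 assembles the classification. Sect. 7 discusses earlier work, and Sect. 8 lists open problems.

## 2. Interpolation and Covers

### 2.1 Spaces and Frames

Throughout, $\mathsf L$ is a consistent normal extension of T, and all frames are reflexive. We say that $x$ *sees* $y$ if $xRy$, and write $R^n(x)$ for the set of points reachable from $x$ in $n$ steps. The set $\Diamond U$ consists of the points that see a point of $U$, and $\Box U$ is its dual. An *upset* is a set closed under successors.

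An *$\mathsf L$-space* is a descriptive frame validating $\mathsf L$. Thus it is a Stone space in which each $R(x)$ is closed and $\Diamond$ preserves clopen sets, and its valuations are clopen. A *morphism* is a continuous p-morphism. We use the following standard facts [1, Ch. 8]:

- The canonical frame of $\mathsf L$, over any infinite set of atoms, is an $\mathsf L$-space refuting all non-theorems.
- Non-empty closed upsets of $\mathsf L$-spaces are $\mathsf L$-spaces.
- Morphisms are dual to homomorphisms of the algebras of clopen sets.
- $\mathsf L$-spaces are reflexive. They are symmetric if $\mathsf b\in\mathsf L$ and transitive if $\mathsf 4\in\mathsf L$.

An *$\mathsf L$-frame* is a Kripke frame validating $\mathsf L$ in which every $R(x)$ is finite. It is an upset of isolated points in the dual space of its powerset algebra. That dual is an $\mathsf L$-space, and p-morphisms extend to morphisms of the duals. We regard $\mathsf L$-frames as sitting inside $\mathsf L$-spaces in this way.

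We use the following frames:

- $K_m$ is the cluster on $\{0,\dots,m-1\}$.
- $D_m$ has the same points, and $i$ sees all $j\ge i$.
- $C_m$ has the same points, and $i$ sees only $i$ and $i+1$. Its infinite version is $C_\omega$.
- The *fork* is a root seeing two further points, each of which sees only itself.
- $G\oplus K$ is $G$ with an additional cluster $K$ that is seen by all points and sees only itself. If $K$ is empty, it is just $G$.

**Lemma 3.** *Let $G$ be a frame with root $g$ and finite successor sets. Suppose that for each $n\ge1$ there are an $\mathsf L$-space $X$, a point $w\in X$, and a map $h\colon R^n(w)\to G$ with finitely many values and relatively clopen fibres, such that $h(w)=g$ and $h[R(u)]=R(h(u))$ for all $u\in R^{n-1}(w)$. Then $G$ is an $\mathsf L$-frame.*

*Proof.* Pull a valuation on $G$ back along $h$ and extend it to a clopen valuation on $X$. Formulas of modal depth at most $n$ then have the same value at $w$ and $g$. So all theorems of $\mathsf L$ hold at $g$. As $\mathsf L$ is closed under $\Box$, they hold throughout $G$. □

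### 2.2 Reduction of Interpolation to Covers

**Definition 4** (Cover)**.** A relation $Z\subseteq X_1\times X_2$ is a *bisimulation* if, from any pair in $Z$, each *move* of one coordinate along $R$ has an *answer*: a move of the other coordinate such that the new pair is in $Z$. Staying put counts as a move.

A *cover* of $Z$ is an $\mathsf L$-space $X$ with morphisms $\pi_i\colon X\to X_i$ such that the image of $\pi=(\pi_1,\pi_2)$ contains $Z$ and is contained in the closure of $Z$. We say that $w$ lies *over* $\pi(w)$ and has *coordinates* $\pi_1(w)$ and $\pi_2(w)$.

In a cover of a closed $Z$, every edge projects to a move and an answer. Conversely, every move lifts to an edge. We have no control over which answer accompanies it.

**Lemma 5.** *Let $Z$ be a non-empty bisimulation between $\mathsf L$-spaces $X_1$ and $X_2$. Then $Z$ has a cover in each of the following cases:*

1. *$\mathsf L$ has the LIP;*
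2. *$\mathsf L$ has the CIP, and $Z=\{(x_1,x_2)\mid c_1(x_1)=c_2(x_2)\}$ is the* pullback *of two morphisms $c_1,c_2$ into a common space.*

*Proof.* Take an atom $p_U$ for each clopen $U\subseteq X_1$ and an atom $q_V$ for each clopen $V\subseteq X_2$, interpreted as $U$ and $V$. Let $\Gamma_i$ be the set of formulas in the respective atoms that are true everywhere in $X_i$. Let $\Theta$ consist of the formulas $\neg(p_U\wedge q_V)$ with $U\times V$ disjoint from $Z$. In case 2, use only the rectangles $c_1^{-1}A\times(X_2\setminus c_2^{-1}A)$ with $A$ clopen. In both cases, the rectangles exhaust the complement of the closure of $Z$.

Let $X$ be the closed upset of the canonical frame formed by the points containing $\Box^n\chi$ for all $n$ and all $\chi\in\Gamma_1\cup\Gamma_2\cup\Theta$. Because of $\Gamma_1$, the map $U\mapsto\{w\mid p_U\in w\}$ is a homomorphism. Let $\pi_1$ be its dual, and define $\pi_2$ likewise. Because of $\Theta$, the image of $\pi$ lies in the closure of $Z$.

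Suppose that $(x_1,x_2)\in Z$ is not in the image. By compactness, some formula

$$\alpha\wedge\beta\wedge\Box^n\bigwedge_i\neg(p_{U_i}\wedge q_{V_i})$$

is inconsistent, where $\alpha$ is a formula in the $p$'s true at $x_1$, $\beta$ is a formula in the $q$'s true at $x_2$, and the conjuncts come from $\Theta$. With fresh atoms $s_i$, the logic therefore contains

$$\alpha\wedge\Box^n\bigwedge_i(p_{U_i}\to s_i)\ \to\ \neg\Big(\beta\wedge\Box^n\bigwedge_i(s_i\to\neg q_{V_i})\Big).$$

Let $\theta$ be an interpolant. Its atoms are among the $s_i$, and in case 1 we may assume that they occur only positively. Interpret $s_i$ as $U_i$ in $X_1$ and as $X_2\setminus V_i$ in $X_2$. Then $\theta$ is true at $x_1$ and false at $x_2$.

Along $Z$, however, the truth of $s_i$ passes from left to right, and in case 2 also back. Since $Z$ is a bisimulation, the truth of $\theta$ passes from $x_1$ to $x_2$, a contradiction. □

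**Lemma 6.** *Let $Z$ be a bisimulation between $\mathsf L$-frames. Suppose that $\mathsf L$ has the LIP, or that it has the CIP and $Z$ is a pullback of p-morphisms. Let $G$ be a rooted frame with finite successor sets, and let $h\colon Z\to G$ take the root as a value. Assume that*

1. *pairs related in both coordinates are sent to related points;*
2. *whenever $h(z)$ sees $g\ne h(z)$, this edge is* forced*: for some move from $z$, every answer gives a pair with value $g$.*

*Then $G$ is an $\mathsf L$-frame.*

*Proof.* Take a cover and a point $w$ over a pair sent to the root. Points of $\mathsf L$-frames are isolated and have finitely many successors. So each $R^n(w)$ lies over finitely many pairs, all in $Z$. Apply Lemma 3 to $h\circ\pi$. □

**Example 7.** Let $\mathsf L$ have the CIP, and let $K_m$ be an $\mathsf L$-frame with $m\ge3$. The relation $\{(i,0)\mid i\ge1\}\cup\{(0,j)\mid j\ge1\}$ on $K_m$ is a pullback over $K_2$. Each of its pairs is forced by moving the appropriate coordinate to its non-zero value. So $K_{2m-2}$ is an $\mathsf L$-frame. Iterating and taking p-morphic images, all finite clusters are $\mathsf L$-frames.

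### 2.3 Trees

An *$(n,d)$-tree* is a finitely branching rooted tree in which every node of depth less than $n$ has at least $d$ children. In the *directed* tree, a node sees itself and its children. In the *undirected* tree, it also sees its parent. We treat $\Box$ as an abbreviation.

**Lemma 8.** *Let $\varphi$ have modal depth at most $n$ and at most $d$ subformulas. If $\varphi$ is satisfiable in a reflexive (reflexive and symmetric) frame, it is satisfiable in every directed (undirected) $(n,d)$-tree.*

*Proof.* Define a map $g$ from the tree to the model, starting with a point satisfying $\varphi$. Send the children of $a$ to successors of $g(a)$. If $a$ has depth less than $n$, include a witness for each subformula $\Diamond\psi$ true at $g(a)$. Then $g$ preserves edges.

Pull the valuation back along $g$. By induction on the subformula $\psi$, it has the same value at $a$ and $g(a)$ whenever the depth of $a$ plus the modal depth of $\psi$ is at most $n$. □

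## 3. Symmetric Frames

In this section, $\mathsf L$ contains $\mathsf b$, does not contain $\mathsf 4$, and has the CIP. We call successors *neighbours*. A *colouring* of a space is a morphism onto $K_2$, that is, a clopen assignment of colours 0 and 1 such that every point has a neighbour of the other colour.

**Lemma 21 and all later results use this section only through Theorem 12.** We begin with a local configuration that every non-transitive logic provides.

**Lemma 9.** *Some $\mathsf L$-space has a colouring $c$ and a non-empty clopen set $A$ such that, with $A'=\Diamond A\setminus A$,*

1. *$A$ has colour 0 and $A'$ has colour 1;*
2. *every neighbour of colour 1 of a point of $A'$ lies in $A'$;*
3. *every point of $A'$ has a neighbour of colour 0 outside $A$.*

*Proof.* Take an $\mathsf L$-space with a clopen $P$ such that $\Diamond\Diamond P\ne\Diamond P$. Let $N_k$ be the clopen set of points at distance exactly $k$ from $P$. Put $A=N_3\setminus\Diamond N_4$ if this set is non-empty, and $A=N_2$ otherwise. Every point of $A$ has a neighbour outside $A$, one step closer to $P$.

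Every point of $A'$ has a neighbour outside $\Diamond A$. Indeed, in the first case $A'\subseteq N_2\cup(N_3\cap\Diamond N_4)$, and we step into $N_1$ or $N_4$. In the second case $A'\subseteq N_1\cup N_3$ and $N_3\subseteq\Diamond N_4$, and we step into $N_0$ or $N_4$.

Given $n\ge1$, colour the points within distance $n+1$ of $A$ by the parity of that distance, and colour the rest 0. Within distance $n$ of $A$, conditions 1–3 hold and every point has a neighbour of the other colour.

These conditions are expressed by one formula $\chi$ in two atoms, $a$ for $A$ and another for the colour. So $a\wedge\Box^n\chi$ is consistent for every $n$. The points of the canonical frame containing all $\Box^n\chi$ form the required space. □

The next lemma provides a bit that can be switched on, but only along edges that keep the colour fixed.

**Lemma 10.** *Some $\mathsf L$-space has a colouring $c^*$ and a non-empty clopen set $Y$ such that every point of $Y$ has a neighbour outside $Y$, and every edge leaving $Y$ preserves $c^*$.*

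*Proof.* In the space of Lemma 9, take a cover of the pullback of $c$ and $1-c$. Write $c$ also for the colour of the first coordinate. An edge of the cover changes the colours of both coordinates or of neither.

Let $Y$ be the set of points over $(A\times A')\cup(A'\times A)$. Let $c^*$ differ from $c$ exactly on $Y$. By conditions 1 and 2, an edge that preserves $c$ cannot leave $Y$. Hence edges leaving $Y$ preserve $c^*$.

Let $w\in Y$, say over $A\times A'$. If its second coordinate moves into $A$, the first must move into $A'$. This gives a neighbour in $Y$ of the other $c^*$-colour. If the second coordinate moves to a point of colour 0 outside $A$, we get a neighbour outside $Y$.

It remains to find a neighbour of the other $c^*$-colour for $w\notin Y$. This is clear if $w$ has no neighbour in $Y$. Otherwise, say $w$ has a neighbour over $A\times A'$. That edge changes $c$, so the first coordinate of $w$ is in $A'$. Move this coordinate to a point of colour 0 outside $A$. The resulting neighbour is outside $Y$ and has the other colour. □

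Let $\mathbb Z$ denote the undirected line, in which $i$ sees $i-1$, $i$, and $i+1$.

**Lemma 11.** *$\mathbb Z$ is an $\mathsf L$-frame.*

*Proof.* For each $k$, we construct an $\mathsf L$-space with clopen bits $b_0,\dots,b_k$ and a point $w$ such that

- every edge changes at most one bit;
- every point has an edge changing $b_0$;
- for $i\ge1$, we have $b_i(w)=0$, and every point with $b_i=0$ has an edge changing $b_i$.

For $k=0$, use any colouring. Given the space for $k$, the sum $e=b_0+\dots+b_k \bmod 2$ is a colouring. Take a cover of the pullback of $e$ and $c^*$. Keep the old bits, and put $b_{k+1}=0$ exactly where the second coordinate is in $Y$.

An edge changing $b_{k+1}$ preserves $c^*$, hence $e$, hence all old bits. All the required edges exist by lifting. Finally, $Y$ contains points of both colours, so $w$ can be paired with a point of $Y$.

Now take $k=2n$ and $h=b_1-b_2+b_3-\dots-b_{2n}$. Along each edge, $h$ changes by at most 1. At a point of $R^{n-1}(w)$, at most $n-1$ of the bits $b_1,\dots,b_{2n}$ are on. So a bit of odd index and a bit of even index can each be switched on, giving neighbours with values $h+1$ and $h-1$. Lemma 3 applies. □

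**Theorem 12.** *If $\mathsf L\supseteq\mathsf{KTB}$ has the CIP and $\mathsf 4\notin\mathsf L$, then $\mathsf L=\mathsf{KTB}$.*

*Proof.* Let $G$ be an undirected tree that is an $\mathsf L$-frame and in which each vertex has at least two neighbours other than itself. Let $v\in G$. Distance from $v$ is a p-morphism onto the undirected ray $\mathbb N$. So is the map $\mathbb Z\to\mathbb N$ sending both $j$ and $-j-1$ to $j$, for $j\ge0$.

Their pullback, with the coordinatewise relation, consists of two copies of $G$ and one edge joining the copies of $v$. An edge inside a copy is forced by moving in $G$. The joining edge is forced by moving between $0$ and $-1$ in $\mathbb Z$. By Lemma 6, this doubled tree is an $\mathsf L$-frame.

Doubling gives $v$ one more child and adds only vertices deeper than $v$. Starting from $\mathbb Z$ and treating the vertices in order of depth, we obtain an $(n,d)$-tree in finitely many steps. By Lemma 8, every KTB-consistent formula is $\mathsf L$-consistent. □

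## 4. Non-symmetric Frames

In this section, $\mathsf L$ has the LIP. Call a clopen set *thin* if each of its points sees a point outside it. If $U$ is thin, the complement of $U\times U$ is a clopen bisimulation: any move is answered by leaving $U$ or staying outside it.

In a cover of a relation $Z\subseteq X\times D_m$, we call the second coordinate the *flag*. Flags never decrease along edges.

### 4.1 Producing Small Frames

**Lemma 23 below depends on the following two-point frame, as does the rest of this section.**

**Lemma 13.** *If $\mathsf b\notin\mathsf L$, then $D_2$ is an $\mathsf L$-frame.*

*Proof.* Take an $\mathsf L$-space with a clopen $P$ such that $S=P\setminus\Box\Diamond P$ is non-empty. Each point of $S$ sees a point outside $\Diamond S$.

The set $E=\Diamond S\setminus S$ is thin. Take a cover $X_1$ of the complement of $E\times E$, and let $S_1$ be the set of points over $S\times S$. A point of $\Diamond S_1$ has both coordinates in $\Diamond S$, hence at least one in $S$. That coordinate can move out of $\Diamond S$. So $\Diamond S_1$ is thin.

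On $X_1$, let $Z$ be the union of $S_1\times S_1$ and the complement of $\Diamond S_1\times\Diamond S_1$. It is a clopen bisimulation, as any move can be answered outside $\Diamond S_1$. In a cover of $Z$, let $S_2$ be the set of points over $S_1\times S_1$. Only points of $S_2$ see $S_2$, and each of them sees a point outside it. Sending $S_2$ to 0 and the rest to 1 is a morphism onto $D_2$. □

**Lemma 14.** *If $\mathsf b\notin\mathsf L$ and $\mathsf{cap}_1\notin\mathsf L$, then $C_3$ is an $\mathsf L$-frame.*

*Proof.* Take an $\mathsf L$-space $X$ with a clopen $P$ such that $S=\Box\Diamond\Diamond P\setminus\Diamond P$ is non-empty. Put $A=\Diamond\Diamond P\setminus P$ and $T=A\setminus S$. Then:

- $S\subseteq A$, and all successors of points of $S$ lie in $A$.
- Each point of $S$ sees a point of $\Diamond P\setminus P$, which lies in $T$.
- Each point of $T$ sees a point outside $A$: either a point of $P$ or a point outside $\Diamond\Diamond P$.

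By Lemma 13, there is a cover $X_1$ of the bisimulation $(S\times\{0\})\cup(X\times\{1\})\subseteq X\times D_2$. For points of $X_1$, "over $S$" and "over $T$" refer to the first coordinate. Points over $T$ have flag 1.

Let $Z\subseteq X_1\times X_1$ consist of the pairs with both flags 0, and the pairs with both flags 1 that are not both over $S$. This is a clopen bisimulation. A move ending at flag 0 is answered by staying. A move ending at flag 1 is answered by moving over $T$ if the other coordinate is over $S$, and by staying otherwise.

In a cover $X_2$ of $Z$, let $S_2$ be the set of points with both flags 0. Let $T_2$ be the set of the remaining points with both coordinates over $A$. Then:

- The complement of $S_2$ is an upset.
- Each point of $S_2$ sees a point of $T_2$, and sees only points of $S_2\cup T_2$.
- $T_2$ is thin, since each of its points has a coordinate over $T$.

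Finally, take a cover of the complement of $T_2\times T_2$. Label each point by the number of its coordinates outside $S_2$. Labels never decrease along edges, and any label below 2 can be increased. Label 0 does not see label 2, as such a successor would lie over $T_2\times T_2$. So the labelling is a morphism onto $C_3$. □

### 4.2 Growing Trees

**Lemma 15.** *Let $K$ be a finite cluster or empty, and let $C_3\oplus K$ be an $\mathsf L$-frame. Then all $C_m\oplus K$ are $\mathsf L$-frames. Moreover, for all $n$ and $d$, so is $G\oplus K$ for some directed $(n,d)$-tree $G$.*

*Proof.* We apply Lemma 6 twice. Each relation below is extended by the pairs $(k,k)$ with $k\in K$, which are labelled $k$. Moves into $K$ then have unique answers and force all edges into $K$.

*Chains.* The cases $m<3$ are generated subframes. For $m\ge3$, take the following relation on $C_m$:

$$Z=\{(0,0),\,(m-1,m-1)\}\cup\{(i,j)\mid |i-j|=1\}.$$

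Put $h(m-1,m-1)=m$, and $h(i,j)=\max(i,j)$ for the other pairs. From $(0,0)$, a proper move is answered only by staying. From $(i+1,i)$, a proper move of either coordinate leads to $(i+2,i+1)$. The exception is $i+1=m-1$, where the only proper move leads to $(m-1,m-1)$. The pairs $(i,i+1)$ are symmetric.

So $Z$ is a bisimulation, and each proper move raises $h$ by exactly 1. Thus $C_{m+1}\oplus K$ is an $\mathsf L$-frame. By induction and Lemma 3, so is $C_\omega\oplus K$.

*Branches.* Let $G$ be a directed tree without leaves such that $G\oplus K$ is an $\mathsf L$-frame. Write $|a|$ for the depth of $a$, and fix $v\in G$. Let $Z\subseteq G\times C_\omega$ consist of the pairs

- $(a,|a|)$, where $a$ is not a proper descendant of $v$;
- $(a,|a|-1)$, where $a$ is a proper descendant of $v$;
- $(a,|a|+1)$, where $a$ is $v$ or a descendant of $v$.

From $(v,|v|)$, a proper move of either coordinate is answered only by staying. From any other pair, a proper move of either coordinate is answered only by a proper move of the other, and the resulting pair is of the same kind.

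Label the pairs of the first two kinds by $a$. Label $(a,|a|+1)$ by the node of depth $|a|+1$ on a new infinite branch attached to $v$. Lemma 6 shows that $G'\oplus K$ is an $\mathsf L$-frame, where $G'$ is $G$ with this branch added. Starting from $C_\omega$, finitely many such steps give an $(n,d)$-tree. □

Lemmas 14, 15 (with $K$ empty), and 8 now give the following.

**Theorem 16.** *If $\mathsf L$ has the LIP and contains neither $\mathsf b$ nor $\mathsf{cap}_1$, then $\mathsf L=\mathsf T$.*

## 5. Capped Frames

### 5.1 Six Logics with the LIP

A point $z$ is *final* if $R(z')=R(z)$ for all $z'\in R(z)$. In that case $R(z)$ is a *final cluster*. Distinct final clusters are disjoint, and p-morphisms map final clusters onto final clusters.

In a space, final clusters are closed. The set $\mathrm{Fin}$ of final points is a closed upset, because it is the intersection of the truth sets of $\Diamond\Diamond U\to\Diamond U$ and $\Diamond U\to\Box\Diamond U$ over all clopen $U$.

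**Definition 17** (Capped frame)**.** A frame is *capped* if

- (C1) every point sees all points of some final cluster, and
- (C2) $xRyRz$ with $z$ final implies $xRz$.

The class $\mathrm{Cap}(\mu,\kappa)$ consists of the capped frames in which each point sees at most $\mu$ final clusters and each final cluster has at most $\kappa$ points. The value $\infty$ imposes no bound.

By induction on the length of a path, a point of a capped frame sees every final point it can reach.

**Lemma 18.** *If $\mathsf{cap}_1\in\mathsf L$, then every $\mathsf L$-space satisfies* (C1).

*Proof.* The axiom is equivalent to $\Box q\to\Diamond\Box\Box q$. So the closed sets $R(x)\cap\Box\Box U$, for clopen $U\supseteq R(x)$, are non-empty. By compactness, each $x$ sees some $y$ with $R^2(y)\subseteq R(x)$.

Iterating this choice gives, for each $n$, a point $y$ with $R^n(y)\subseteq R(x)$. By compactness again, the closed upset $\{y\mid R^n(y)\subseteq R(x)\text{ for all }n\}$ is non-empty.

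By Zorn's lemma, this set contains a minimal non-empty closed upset $F$. For $z\in F$, the same argument gives a non-empty closed upset inside $R(z)\subseteq F$. Hence $R(z)=F$. □

**Theorem 19.** *The logic $\mathsf{TC}(\mu,\kappa)$ is valid in $\mathrm{Cap}(\mu,\kappa)$, and all its spaces belong to this class. It has the LIP. The six logics are distinct, differ from* T *and* KTB*, and do not contain $\mathsf 4$.*

*Proof.* In a capped model, $\Box\Diamond p$ holds at $x$ iff every final cluster seen by $x$ meets $p$. Validity of $\mathsf{cap}_2$, $\mathsf{conv}$, and $\mathsf{fin}_\kappa$ follows from this. Validity of $\mathsf{cap}_1$ follows from (C1).

Consider a space of the logic. Lemma 18 gives (C1). If $xRyRz$ with $z$ final, then $x\in\Diamond\Diamond\Box\Diamond U\subseteq\Diamond U$ for every clopen $U\ni z$, which gives (C2). If a point sees two final clusters, a clopen set separating them refutes $\mathsf{conv}$. A final cluster with more than $k$ points splits into $k+1$ relatively clopen parts and so refutes $\mathsf{fin}_k$.

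The fork, $K_2$, and $K_3$ distinguish the six logics. The non-transitive frame $C_3\oplus K_1$ lies in all six classes. The undirected path with three points refutes $\mathsf{cap}_1$, so this axiom is in neither T nor KTB.

For the LIP, suppose that a theorem $A\to B$ has no Lyndon interpolant. Put $A$ and $B$ in negation normal form. Let $\Lambda$ be the set of formulas in negation normal form whose literals occur in both.

Some point $x_2$ of the canonical model contains $\neg B$ and all consequences of $A$ in $\Lambda$. Then some point $x_1$ contains $A$ and no formula of $\Lambda\setminus x_2$. The relation

$$Z=\{(y_1,y_2)\mid y_1\cap\Lambda\subseteq y_2\}$$

contains $(x_1,x_2)$. It is a bisimulation by the usual compactness argument, since $\Lambda$ is closed under $\wedge,\vee,\Box,\Diamond$.

Call a non-empty set $Z\cap(F_1\times F_2)$, with $F_1,F_2$ final clusters, a *block*. A block projects onto both clusters. In each block choose a *core*: a subset with at most $\kappa$ elements that still projects onto both. For $\kappa\ne2$, take the whole block. For $\kappa=2$, use the fact that a relation between two 2-element sets with full projections contains a bijection.

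Make $Z$ a frame as follows. A point of a core sees exactly that core. Any other point sees all pairs of $Z$ related to it in both coordinates. Both projections are p-morphisms.

Every point reaches a block: move the first coordinate into a final cluster, and then the second. Since the canonical frame is capped, the point sees the whole core of that block. Hence the final clusters are exactly the cores. Condition (C2) and the bound $\mu$ are inherited from the coordinates. So this frame is in $\mathrm{Cap}(\mu,\kappa)$.

Make $p$ true at $(y_1,y_2)$ iff either the literal $p$ occurs in $A$ and $p\in y_1$, or the literal $\neg p$ occurs in $B$ and $p\in y_2$. By the definition of $Z$, each literal of $A$ passes from $y_1$ to $(y_1,y_2)$, and each literal of $B$ passes from $(y_1,y_2)$ to $y_2$. By induction, the same holds for $A$ and $B$. So $A\to B$ fails at $(x_1,x_2)$, contradicting validity. □

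### 5.2 The LIP Forces Frames to Be Capped

For the rest of this section, $\mathsf L$ has the LIP, contains $\mathsf{cap}_1$, and does not contain $\mathsf 4$. Then $\mathsf b\notin\mathsf L$, since (C1) and symmetry would make every point final. So $D_2$ is an $\mathsf L$-frame by Lemma 13.

**Lemma 20.** *In an $\mathsf L$-space $X$, if a closed upset $Y$ meets $R(x)$, then $Y\cap R(x)$ contains a final cluster. In particular, a point that sees part of a final cluster sees all of it.*

*Proof.* The relation $\{(x,x)\}\cup(X\times Y)\cup(Y\times X)$ is a closed bisimulation: moves from $(x,x)$ are answered by entering $Y$.

In a cover, a point over $(x,x)$ sees a whole final cluster by Lemma 18. That cluster projects onto final clusters $F_1,F_2\subseteq R(x)$. If one of its points has a coordinate in $Y$, then $F_1\subseteq Y$ or $F_2\subseteq Y$. Otherwise it lies over $(x,x)$. Then $x$ is final and $R(x)\subseteq Y$. □

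**Lemma 21.** *$D_3$ and $C_3\oplus K_1$ are $\mathsf L$-frames.*

*Proof.* Take an $\mathsf L$-space $X$ with $xRyRz$ but not $xRz$. Then $x\ne y$ and $x$ is not final. By Lemma 20, $y$ is not final either.

Let $X_1$ be a cover of $\{(x,0)\}\cup(X\times\{1\})\subseteq X\times D_2$. Let $S$ be its clopen set of points with flag 0.

Next take a cover of $(X_1\times\{0\})\cup(\mathrm{Fin}\times\{1\})\subseteq X_1\times D_2$, which is a closed bisimulation by (C1). Label a point 2 if its new flag is 1. Otherwise label it 0 if it lies over $S$, and 1 if it does not.

Labels never decrease, and every point sees label 2. A point labelled 0 sees a point whose projection to $X$ is $y$. The $X_1$-coordinate of that point is neither in $S$ nor final, so it has label 1. Thus $D_3$ is an $\mathsf L$-frame.

The relation $\{(0,0),(1,0),(2,1),(2,2)\}$ on $D_3$ is a bisimulation and is ordered like $D_4$. Its second pair is forced by moving the first coordinate, and its last two by moving the second. So $D_4$ is an $\mathsf L$-frame.

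Lift the path $xRyRz$ to $x'Ry'Rz'$ in $X_1$, with $x'\in S$. Then $x'$ does not see $z'$, and $y'$ does not see $x'$. Take a cover of

$$\{(x',0),\,(y',1),\,(z',2),\,(x',2)\}\cup(X_1\times\{3\})\subseteq X_1\times D_4 .$$

This is a closed bisimulation. Moves in $X_1$ are answered by flag 3, and flag moves are answered by the listed pairs or by staying.

Label the points over $(x',0)$, $(y',1)$, $(z',2)$ by $0,1,2$, and all others by the top point of $C_3\oplus K_1$. The labelling is clopen. It preserves edges because $x'$ does not see $z'$. Raising the flag to 1 forces the edge from 0 to 1. Raising it from 1 to 2 forces the edge from 1 to 2, because $y'$ does not see $x'$. Raising it to 3 forces the edges to the top. □

**Lemma 22.** *Every $\mathsf L$-space is capped.*

*Proof.* Call $(x,y,F)$ a *gap* if $xRy$ and $F$ is a final cluster seen by $y$ but not by $x$. By Lemmas 18 and 20, it suffices to show that there are no gaps.

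Suppose that $(x,y,F)$ is a gap in $X$. Neither $x$ nor $y$ is final. Let $X'$ be a cover of

$$\{(x,0),(y,1)\}\cup(X\times\{2\})\subseteq X\times D_3,$$

and let $A_0,A_1,U$ be its sets of points with flags $0,1,2$. Every point sees $U$, and every point of $A_0$ sees $A_1$.

For a final cluster $H$ of $X$, let $H^*$ be the set of points of $X'$ with first coordinate in $H$. It is a closed upset inside $U$. A point of $A_0$ sees a point of $H^*$ iff $x$ sees $H$. The same holds for $A_1$ and $y$.

*Case 1: some final cluster $H$ is seen by $x$ but not by $y$.* Put $W=F^*\cup H^*$ and

$$Z=(A_0\times A_0)\cup(A_1\times A_1)\cup(U\times W)\cup(W\times U).$$

This is a closed bisimulation on $X'$:

- A move from $A_0$ into $A_1$ is answered by entering $A_1$.
- A move into $U$ is answered by entering $H^*$ from $A_0$, and by entering $F^*$ from $A_1$.
- All other moves are answered by staying.

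In a cover of $Z$, let $Y$ consist of the points that lie over $A_1\times A_1$ or have a coordinate in $F^*$. It is closed. It is an upset because points of $A_1$ do not see $H^*$.

A point $w$ over $A_0\times A_0$ sees a point over $A_1\times A_1$. By Lemma 20, $w$ sees a final point of $Y$. Points of $A_1$ are not final, so this point has a coordinate in $F^*$. But points of $A_0$ do not see $F^*$, a contradiction.

*Case 2: $y$ sees every final cluster seen by $x$.* Then $y$ sees a final cluster $H\ne F$. Take a cover of

$$(A_0\times\{y\})\cup(A_1\times F)\cup(U\times X)\subseteq X'\times X.$$

This is a closed bisimulation. A move from $A_0$ into $A_1$ is answered by entering $F$, and the other moves in $X'$ by staying. Any move in $X$ is answered by moving into $U$.

A point $w$ over $A_0\times\{y\}$ sees a point $v$ over $A_1\times F$. By Lemma 20, $v$ sees a final cluster whose first coordinates lie in $F^*$, and $w$ does not see it. Likewise, $w$ sees a final cluster whose second coordinates lie in $H$, and $v$ does not see it. This is a gap falling under Case 1, which is impossible. □

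### 5.3 Identifying the Logic

**Theorem 23.** *If $\mathsf L$ has the LIP, contains $\mathsf{cap}_1$, and does not contain $\mathsf 4$, then $\mathsf L$ is one of the logics $\mathsf{TC}(\mu,\kappa)$.*

*Proof.* By Lemma 22, there are least $\mu\in\{1,\infty\}$ and $\kappa\in\{1,2,\infty\}$ such that all $\mathsf L$-spaces lie in $\mathrm{Cap}(\mu,\kappa)$. Then $\mathsf{TC}(\mu,\kappa)\subseteq\mathsf L$.

For the converse, let $\varphi$ be satisfiable in $\mathrm{Cap}(\mu,\kappa)$. Choose $n,d\ge1$ as in Lemma 8. Let $K=K_\kappa$ if $\kappa$ is finite, and $K=K_d$ otherwise. We find an $\mathsf L$-frame satisfying $\varphi$.

*Step 1: chains.* A final cluster with at least $m$ points has a morphism onto $K_m$. Together with Example 7, this shows that $K$ is an $\mathsf L$-frame.

Take a cover of the full product of $C_3\oplus K_1$ and $K$. Label a point by its first coordinate if that lies in $C_3$, and by its second otherwise. Every point sees a whole final cluster, which lies over the top point and maps onto $K$. So $C_3\oplus K$ is an $\mathsf L$-frame. Lemma 15 now applies to both $K$ and $K_1$. If $\mu=1$, let $M=G\oplus K$ be the frame it provides and go to Step 4.

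*Step 2: forks.* Let $\mu=\infty$. Some point sees two final clusters. Let $P$ be a clopen set containing one of them and disjoint from the other.

The set $\Box\Diamond P$ consists of the points all of whose visible final clusters meet $P$. The complement of $\Diamond\Box\Diamond P$ consists of the points none of whose visible final clusters do. These are disjoint clopen upsets, and every remaining point sees both. So the fork is an $\mathsf L$-frame.

Relate the points of $C_m$ in $C_m\oplus K_1$ to the root of the fork, and relate the top point to its two other points. By Lemma 6, the *broom*, which is $C_m$ with two additional final points seen by all of $C_m$, is an $\mathsf L$-frame.

*Step 3: grafting.* For a finite directed tree $G$, let $G^K$ be $G$ with a separate copy of $K$ above each leaf, seen by that leaf and all its ancestors.

Suppose that $G^K$ is an $\mathsf L$-frame. Let $v\in G$ be a non-leaf, and let $Q$ be the path from the root to $v$. Let $B$ be a finite $\mathsf L$-frame that is the disjoint union of $Q$, a point $e$, and an upset $H$. Assume that $e$ sees only itself and is seen by all of $Q$. We claim that $G^K$, with $H$ attached to $Q$ as in $B$, is an $\mathsf L$-frame.

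Choose a copy $F$ of $K$ above $v$, and put

$$Z=\{(u,u)\mid u\in Q\}\cup\big((G^K\setminus Q)\times\{e\}\big)\cup(F\times H).$$

This is a bisimulation. A move leaving $Q$ is answered by $e$ if it is made in $G^K$, and by entering $F$ if it is made in $B$. A move along $Q$ is copied, and all other moves are answered by staying.

Label $(u,u)$ by $u$, label $(a,e)$ by $a$, and label a pair in $F\times H$ by its second coordinate. This preserves edges. Every edge is forced, except possibly those from $Q$ to $F$.

For these edges, take a point $w$ of a cover lying over $(u,u)$. Following forced edges through a child of $v$, it reaches a point over $F\times\{e\}$. It therefore reaches a final cluster over $F\times\{e\}$, which maps onto $F$. By Lemma 22, $w$ sees this whole cluster. Lemma 3 now proves the claim.

Apply the claim to $C_{n+1}\oplus K$ and a broom. It follows that $C_{n+1}\oplus K$, with one more final point $e$ attached at any depth $j<n$, is an $\mathsf L$-frame. Using this frame as $B$, we can attach to any node of depth $j<n$ a new branch reaching depth $n$, with its own copy of $K$. After finitely many steps, we obtain an $\mathsf L$-frame $M=G^K$ in which $G$ is an $(n,d)$-tree.

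*Step 4: satisfying $\varphi$.* Define $g$ on $G$ as in Lemma 8, and extend it to the copies of $K$. If $\mu=1$, map $K$ into the unique final cluster seen by the image of the root. If $\mu=\infty$, map the copy above a leaf $a$ into a final cluster seen by $g(a)$.

By the choice of $K$, we can arrange that every subformula of $\varphi$ true somewhere in the target cluster is true at an image point. The map $g$ preserves edges because the target frame is capped. The induction of Lemma 8 goes through, with no depth restriction at cluster points. So $\varphi$ is satisfiable in $M$. □

## 6. The Classification

*Proof of Theorem 1.* The logics T and KTB have the LIP by [8, Thm. 23]. The six logics $\mathsf{TC}(\mu,\kappa)$ have it by Theorem 19.

Conversely, let $\mathsf L$ have the LIP and not contain $\mathsf 4$. If $\mathsf b\in\mathsf L$, apply Theorem 12. Otherwise apply Theorem 16 or Theorem 23, according to whether $\mathsf{cap}_1$ is absent or present. The bound 45 adds these eight logics to Maksimova's bound of 37. □

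*Proof of Theorem 2.* By Theorem 12, a logic above KTB with the CIP is KTB or an extension of S5. Every consistent proper extension of S5 is the logic of some $K_m$ [15], and Example 7 excludes $m\ge3$.

The logics KTB, S5, and Triv have the LIP by [8, Thms. 23 and 26]. The logic of $K_2$ has the CIP by the case $n=2$ of Example 25 below.

That logic lacks the LIP. Otherwise the bisimulation $\{(0,0),(0,1),(1,0)\}$ on $K_2$ would have a cover. A point over $(0,0)$ would see points over all three pairs, whereas every point in a space of this logic sees at most two points. □

These results give a converse to the Horn criterion of [8].

**Corollary 24.**

1. *A consistent normal extension of* KTB *has the LIP iff it is the logic of a class of frames defined by Horn clauses, with equality allowed.*
2. *Let a class of reflexive frames be defined by quantifier-free conditions and contain a non-transitive frame. Its logic has the LIP iff it is* T *or* KTB.

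*Proof.* For the first claim, KTB, S5, and Triv are Horn-definable, and [8, Thm. 26] gives the other direction.

For the second, the class is closed under subframes. So it contains a frame on three points with $xRyRz$ but not $xRz$. Making $p$ true only at $z$ refutes both $\mathsf 4$ and $\mathsf{cap}_1$ at $x$. Apply Theorem 1. □

The LIP cannot be replaced by the CIP in Theorem 1.

**Example 25.** For $n\ge2$, consider the directed cycle of length $n$, in which $x$ sees only itself and the next point $x^+$. The logics of these cycles are distinct: $p\to\Box\Diamond^{n-1}p$ is valid in this cycle and in no longer one. Each of them has the CIP.

Indeed, let $\sigma$ be a finite set of atoms, and let $\equiv$ denote agreement on $\sigma$-formulas among points of models on the cycle. As the models are finite, $\equiv$ is a bisimulation. Suppose that $x\equiv y$. If $x^+\not\equiv x$ or $y^+\not\equiv y$, the only possible answer to that move gives $x^+\equiv y^+$. Otherwise $x^+\equiv x\equiv y\equiv y^+$.

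So the $\sigma$-formulas true at a point determine the whole $\sigma$-valuation, read from that point. Each of the finitely many such valuations is therefore defined by a $\sigma$-formula. Given a valid $A\to B$ with common atoms $\sigma$, take the disjunction of these formulas over the valuations that can be expanded to satisfy $A$. It is an interpolant.

## 7. Related Work

The positive results closest to ours are those of Kuznets [8], which we use for T, KTB, S5, and Triv. For later proof-theoretic developments, see the survey [5] and Lyon's results on multi-modal logics with converses [9].

The closest classification is Maksimova's for extensions of S4 [4, 10], completed in [14]. From her work we take the strategy of generating large frames from small ones by amalgamation. Example 7 and the step from $D_3$ to $D_4$ are arguments of her kind. The part of Theorem 2 concerning extensions of S5 is known [4]. Kurahashi [7] determined which of the finite-height extensions of S4 with the CIP have the LIP. Fussner [3] surveys classifications in other families of logics.

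Case 2 of Lemma 5 is the dual form of Maksimova's connection between the CIP and superamalgamation [11], and case 1 is its natural Lyndon counterpart. The proof of the LIP in Theorem 19 adapts the bisimulation products of Marx [12]. See also Dvorkin [2] on Lyndon interpolation and positivity.

Above KTB, Kostrzycka [6] studied interpolation in particular families of logics and obtained negative results. Miyazaki [13] showed that the two-element cluster splits the lattice of extensions of KTB. This is the cluster over which our pullbacks in Lemmas 10 and 11 are taken.

To our knowledge, the new contributions are the extraction of small frames from arbitrary descriptive ones (Lemmas 9–11, 13, 14, and 20–22), the LIP for the six capped logics, and the two classifications.

## 8. Conclusion and Future Work

On reflexive frames, Lyndon interpolation without transitivity occurs in exactly eight logics. Two of them are given by Horn conditions. The other six arise from one further principle: all reachable final clusters exist and are visible at once. On reflexive symmetric frames, the Horn criterion is exact, and Craig interpolation adds just one logic.

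Theorem 1 reduces the LIP above T to Maksimova's finite list above S4, which we have not re-examined. The CIP above T remains open. It holds for infinitely many logics, and we do not know whether it holds for uncountably many. It would also be natural to classify deductive interpolation above KTB, and to find labelled calculi that construct interpolants for the six capped logics.
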